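\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat\Theta}

\title{Krichever's characterization of Prym varieties:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $2D$ Schr\"odinger equation characterizes the Prym
varieties of involutions with two smooth fixed points. The spectral curve is found
directly, as a curve of theta-functional solutions, without commuting differential
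operators. The theorem as originally stated is false in every dimension $g\ge7$. We show
that all exceptions come from involutions of the abelian variety, and that excluding them
gives a necessary and sufficient condition.
\end{abstract}

\section{Introduction}

Shiota \cite{S1} proved that the KP equation characterizes Jacobians. For Prym varieties,
partial results of the same kind are due to Taimanov (see \cite{T}), Shiota \cite{S2}, and
Beauville and Debarre \cite{BD}. Krichever \cite{K} gave a characterization by one linear
equation, the Schr\"odinger equation of Veselov and Novikov \cite{VN}. The unramified case
is treated in \cite{GK}, and \cite{KS} is a survey. The only proof of Krichever's theorem
known to us is the original one. Here we correct the statement and give a simpler proof.

Let $X=\CC^g/\Lambda$, $\Lambda=\ZZ^g+B\ZZ^g$, be a principally polarized abelian variety
(ppav). Let $\theta(z)=\theta(z|B)$ be its Riemann theta-function, $\Theta$ the divisor of
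$\theta$, and $\Theta[\varepsilon](z)=\theta[\varepsilon,0](2z|2B)$.

A curve \emph{of type} $\{\Gamma,\sigma,P_\pm,Q_k\}$ is an irreducible projective curve
$\Gamma$ with an involution $\sigma$ whose fixed points are two smooth points $P_\pm$ and
nodes $Q_1,\dots,Q_n$, $n\ge0$. The branches at the nodes are not exchanged, and there are
no other singularities. Let $\tG$ be the normalization. Let
$L\subset H_1(\tG,\ZZ)$ be generated by the cycles $\kappa-\sigma\kappa$, where the path
$\kappa$ is closed or joins the two preimages of a node. Half the intersection form is
integral and unimodular on $L$. The \emph{Prym variety} of $\Gamma$ is the torus
$L_{\mathbb R}/L$ with this polarization and the complex structure induced from the
Jacobian $J(\tG)$; see \cite{B} and \cite[\S4]{IKN}.

Call a pair of nonzero vectors $U,V\in\CC^g$ \emph{split} if both are eigenvectors of an
automorphism $\iota\ne\pm1$ of the polarized abelian variety $X$ with $\iota^2=1$.
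Throughout, $\p_x,\p_t$ and the subscripts $x,t$ denote derivatives along $U,V$.

\begin{theo}\label{main}
An indecomposable ppav $X$ is the Prym variety of a curve of type
$\{\Gamma,\sigma,P_\pm,Q_k\}$ if and only if one of the following conditions holds for
some constant $C$ and some non-split pair $U\neq0$, $V\ne0$. For such a pair the three
conditions are equivalent.

$(A)$ There are $A\in\CC^g$ and $p,E\in\CC$ such that for all $Z$
\begin{equation}\label{sh}
H\psi:=(\p_x\p_t+u)\psi=0,
\end{equation}
where
\[
u=2\p_x\p_t\ln\theta(Ux+Vt+Z)+C,\qquad
\psi=\frac{\theta(A+Ux+Vt+Z)}{\theta(Ux+Vt+Z)}\,e^{px+Et}.
\]

$(B)$ There are $A,p,E$ such that for all $\varepsilon\in\frac12\ZZ^g/\ZZ^g$
\[
\bigl((\p_U+p)(\p_V+E)+C\bigr)\,\Theta[\varepsilon](A/2)=0 .
\]

$(C)$ On the divisor $\Theta$,
\begin{equation}\label{C}
\theta_x\theta_t\theta_{xxtt}+\theta_{xx}\theta_{tt}\theta_{xt}
-\theta_{xx}\theta_t\theta_{xtt}-\theta_x\theta_{tt}\theta_{xxt}
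=C\bigl(\theta_x^2\theta_{tt}-2\theta_x\theta_t\theta_{xt}+\theta_t^2\theta_{xx}\bigr).
\end{equation}
\end{theo}

This differs from \cite[Theorem 1.2]{K} in two respects. First, equation (\ref{C}) is
printed there without its right-hand side. That is the case $C=0$, so it is covered as a
sufficient condition. Second, split pairs are not excluded there. This makes no difference
when $X$ has no involutions other than $\pm1$, for instance when $X$ is simple. In general
the restriction cannot be dropped.

\begin{prop}\label{ex}
For every $g\ge7$ there is an indecomposable ppav of dimension $g$ which satisfies $(A)$,
$(B)$ and $(C)$ with $U,V\ne0$ and $C=0$, but is not the Prym variety of a curve of type
$\{\Gamma,\sigma,P_\pm,Q_k\}$.
\end{prop}

The examples contain an abelian subvariety of degree two. Such varieties were studied by
Debarre \cite{D1}, and counterexamples to related characterizations appear in \cite{BD}.
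In our examples the constant $b$, taken to be nonzero in the proof of
\cite[Lemma 3.3]{K}, vanishes for every lattice vector allowed there.

Section 2 contains the easy implications and the examples. In Section 3 we deduce from
$(C)$ that $(A)$ has a formal one-parameter family of solutions. All solutions $(A,p,E)$
lie in a compact analytic space, so this family is a germ of a compact curve. In Section 4
an elementary identity between two solutions shows that $X$ is its Prym variety. This
replaces the commuting operators, compactified Jacobians, Novikov--Veselov flows and
classification of singular spectral curves used in \cite{K}. No result of \cite{K} is
used. As in that paper, we quote the Veselov--Novikov construction for the ``only if''
part.

Several ideas are borrowed. The induction on residues and the normalization of wave
solutions by their monodromy are Krichever's. Blowing up the invariant locus of $\Theta$
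goes back to Shiota \cite{S1}. Passing from a formal curve to a curve of small class is
the method of Welters \cite{W}, Arbarello and De Concini \cite{AD}, and Debarre \cite{D2}.
Its recent version for Jacobians \cite{ACP} is completed by a theorem on the singularities
of $\Theta$ \cite{HJ}; we need no information on these singularities. Lemma \ref{laplace}
is modelled on the termination of Laplace sequences \cite{Da}. Formula (\ref{c}) is the
differential Fay identity of the BKP hierarchy (see \cite{Tk}), and (\ref{mout}) is the
superposition formula for Moutard transformations (see \cite{NS}). We derive both directly
from $(A)$.

\section{Theta-functional Schr\"odinger operators}

For an indecomposable $X$ the divisor $\Theta$ is reduced and irreducible, and no nonzero
translation of $X$ preserves it. Thus $\p_W\theta\not\equiv0$ on $\Theta$ for every
$W\ne0$. It follows that $\p_W$ raises the order of a pole along $\Theta$, and that
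$\p_W\p_{W'}\ln\theta$ has a double pole when $W,W'\neq0$. We use these facts without
comment. Put $\theta_A(z)=\theta(z+A)$. For $\lambda=m+Bn$ we have
$\theta_\lambda=\mathrm{const}\cdot e^{\ell_\lambda}\theta$, where
$\ell_\lambda(z)=-2\pi i(n,z)$.

In terms of the Hirota derivatives $D_x,D_t$,
\begin{equation}\label{R}
R:=\theta^2H(f/\theta)=(D_xD_t+C)f\cdot\theta
=f_{xt}\theta-f_x\theta_t-f_t\theta_x+f\theta_{xt}+Cf\theta .
\end{equation}
Hence $(A)$ is the equation
\begin{equation}\label{bil}
\bigl((D_x+p)(D_t+E)+C\bigr)\,\theta_A\cdot\theta=0 .
\end{equation}
It is equivalent to $(B)$, because
$\theta(z+w)\theta(z-w)=\sum_\varepsilon\Theta[\varepsilon](z)\Theta[\varepsilon](w)$ and
the $\Theta[\varepsilon]$ are linearly independent.

\begin{lem}\label{id}
Let $\mathcal E$ be the left side of (\ref{C}) minus the right side. For every holomorphic
$f$ we have, on $\Theta$,
\[
\theta_x\theta_t(R_{xt}+CR)-\theta_x\theta_{tt}R_x-\theta_t\theta_{xx}R_t
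+\theta_{xx}\theta_{tt}R=f\,\mathcal E .
\]
\end{lem}

\begin{proof}
Differentiate (\ref{R}) and put $\theta=0$:
\begin{align*}
R&=-f_x\theta_t-f_t\theta_x+f\theta_{xt},\\
R_x&=-f_{xx}\theta_t-f_t\theta_{xx}+f(\theta_{xxt}+C\theta_x),\\
R_t&=-f_{tt}\theta_x-f_x\theta_{tt}+f(\theta_{xtt}+C\theta_t),\\
R_{xt}+CR&=-f_{xx}\theta_{tt}-f_{tt}\theta_{xx}+f(\theta_{xxtt}+2C\theta_{xt}).
\end{align*}
In the stated combination the derivatives of $f$ cancel.
\end{proof}

If $(A)$ holds, then $A\notin\Lambda$, since $u$ is not constant. So
$f=\theta_Ae^{px+Et}$ does not vanish identically on $\Theta$, while $R=0$. This proves
$(A)\Rightarrow(C)$.

\medskip\noindent\textbf{The space of solutions.}
Equation (\ref{bil}) is invariant under the action of $\Lambda$ given by
$(A,p,E)\mapsto(A+\lambda,\,p-\ell_\lambda(U),\,E-\ell_\lambda(V))$. Consider the group
$G$ and the compact manifold $\overline G$,
\[
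G=(\CC^g\times\CC\times\CC)/\Lambda\ \subset\
\overline G=(\CC^g\times\mathbb P^1\times\mathbb P^1)/\Lambda .
\]
After homogenization in $p$ and in $E$, equation (\ref{bil}), imposed for all $z$, defines
a closed analytic subspace $\cB\subset\overline G$. Since $\theta$ is even, $\cB$ is
stable under $\sigma(A,p,E)=(-A,-p,-E)$.

\begin{lem}\label{inf}
The only points of $\cB$ outside $G$ are $P_+=(0,\infty,0)$ and $P_-=(0,0,\infty)$. The
Zariski tangent space of $\cB$ at $P_+$ is the line $dA=-2U\,dq$, $dE=-C\,dq$, where
$q=1/p$. The symmetric statement, with $V$ in place of $U$, holds at $P_-$.
\end{lem}

\begin{proof}
For $p=E=\infty$ the equation reads $\theta_A\theta=0$, which is impossible. For
$p=\infty$ and finite $E$ it reads $(D_t+E)\theta_A\cdot\theta=0$. Then
$\theta_A\theta_t=0$ on $\Theta$, so we may take $A=0$, and then $E=0$. At $P_+$ the
linear part of the equation in $(A,q,E)$ is $\p_t\p_{A+2qU}\ln\theta+E+Cq=0$.
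\end{proof}

\begin{lem}
An indecomposable Prym variety of a curve of type $\{\Gamma,\sigma,P_\pm,Q_k\}$ satisfies
$(A)$ with a non-split pair.
\end{lem}

\begin{proof}
We use the following result, proved in \cite{VN} for smooth curves and in
\cite[\S4]{IKN} in general. Let $A(P)$ be the integral from $P_+$ to $P\in\tG$ of the
normalized basis of odd holomorphic differentials. Let $\Omega_\pm$ be the normalized odd
abelian integrals whose only pole is a simple one at $P_\pm$, and let $2\pi iU$,
$2\pi iV$ be their vectors of $b$-periods. Then there is $C$ such that $(A)$ holds with
$(A,p,E)=(A(P),\Omega_+(P),\Omega_-(P))$ for all $P\ne P_\pm$.

Here $U,V\ne0$, since otherwise $\tG$ would carry a function with a single simple pole. By
Lemma \ref{inf}, the germ of $\cB$ at $P_+$ is this family, and $A$ embeds it in $\CC^g$
as a smooth curve tangent to $U$. This curve spans $\CC^g$.

Let $\iota$ be an involution of the ppav with $\iota U=U$ and $\iota V=\pm V$. It suffices
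to show that $\iota=1$. We have $\theta(\iota z)=e^{r(z)}\theta(z+z_0)$ with $r$ a
polynomial of degree at most two. Hence $\pm u(\iota z)=u(z+z_0)+C'$ for a constant $C'$.
The substitution $z\mapsto\iota z$ turns a solution $(A,p,E)$ into a solution
$(\iota A,\,p+O(A),\,\pm E+O(A))$ for the constant $C+C'$.

We claim that $C'=0$. For the sign $+$, iteration gives $u(z)=u(z+z_0+\iota z_0)+2C'$. The
translation preserves $\Theta$, so it is trivial and $C'=0$. For the sign $-$, the vectors
$U,V$ are independent, and (\ref{C}) holds for both $C$ and $C+C'$. If $C'\ne0$, the
bracket on its right side vanishes on $\Theta$. This says that the plane curves
$\theta(Ux+Vt+Z)=0$ consist of lines. Then $\Theta$ is covered by translates of nonzero
abelian subvarieties. There are countably many such subvarieties, so one of them preserves
$\Theta$, which is impossible.

Thus $\iota$ preserves the above smooth germ and fixes its tangent vector. Being an
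involution, it fixes the germ pointwise. Hence $\iota=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Write $z=(z_1,z')\in\CC\times\CC^{g-1}$, let $e=(1,0,\dots,0)^T\in\CC^{g-1}$, and put
\[
B=\begin{pmatrix}\tau&e^T/2\\ e/2&B'\end{pmatrix},\qquad
U=(1,0),\quad V=(0,V')\ne0,\quad A=(\tfrac12,0).
\]
Write $\theta=F_0+F_1$, splitting the theta series by the parity of the first summation
index. Then $\theta_A=F_0-F_1$. Each $F_i$ is a function of $z_1$ times a function of
$z'$, so $D_xD_tF_i\cdot F_i=0$. The form $D_xD_t$ is symmetric, and therefore
\[
D_xD_t\,\theta_A\cdot\theta=D_xD_tF_0\cdot F_0-D_xD_tF_1\cdot F_1=0 .
\]
Thus $(A)$ holds with $p=E=C=0$.

For very general $B'$ the only nontrivial abelian subvarieties of $X$ are the images of
$\CC\times0$ and $0\times\CC^{g-1}$. The first has lattice $\ZZ+2\tau\ZZ$, on which the
polarization has degree $2$. So $X$ is indecomposable, and $(B)$ and $(C)$ follow. These
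varieties depend on $1+g(g-1)/2$ parameters. A curve of our type is determined up to
finitely many choices by the two-pointed curve $\Gamma/\sigma$ of arithmetic genus $g$. So
the Prym varieties depend on at most $3g-1$ parameters, and allowing reducible $\Gamma$
would not raise this number. Finally, $1+g(g-1)/2>3g-1$ for $g\ge7$.
\end{proof}

\section{Formal wave solutions}

From now on $X$ is indecomposable, $(C)$ holds, and the pair $U,V$ is not split. The goal
of this section is the following statement.

\begin{prop}\label{formal}
Equation (\ref{bil}) has a formal solution with $A$, $p-k$ and $E$ power series in
$k^{-1}$ without constant term.
\end{prop}

A series $e^{kx}\phi$ with $\phi=\sum_{s\ge0}\xi_sk^{-s}$ and $\xi_0=1$ solves (\ref{sh})
if and only if
\begin{equation}\label{rec}
\p_t\xi_{s+1}=-H\xi_s .
\end{equation}

\begin{lem}\label{res}
Suppose that $\xi_0=1,\xi_1,\dots,\xi_n$ satisfy (\ref{rec}) near a general point of
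$\Theta$ and have at most simple poles along $\Theta$. Then $H\xi_n$ has zero residue in
$t$.
\end{lem}

\begin{proof}
Apply Lemma \ref{id} to $f=e^{kx}\theta\sum_{s\le n}\xi_sk^{n-s}$. Here $R=e^{kx}S$ with
$S=\theta^2H\xi_n$. After division by $e^{kx}$, the coefficient of $k$ gives
$\theta_x(\theta_tS_t-\theta_{tt}S)=0$ on $\Theta$. The residue of $S/\theta^2$ is
$(\theta_tS_t-\theta_{tt}S)/\theta_t^3$.
\end{proof}

\noindent\textbf{Lines in the theta-divisor.}
We cannot integrate (\ref{rec}) along a line contained in $\Theta$. Let $Y$ and $Y'$ be
the smallest abelian subvarieties tangent to $V$ and $U$, respectively. The line
$z+\CC V$ is Zariski dense in $z+Y$. (For simple $X$ there are no lines in $\Theta$. In
that case $\hX=X$ below, there is a single tube, and Lemmas \ref{laplace} and \ref{norm}
are not needed.)

Regard $\theta$ as a section of the direct image of $\cO(\Theta)$ on $X/(Y+Y')$, which is
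a vector bundle. By Hironaka's theorem its zero scheme becomes a divisor on a smooth
projective modification of $X/(Y+Y')$. Let $\nu:\hX\to X$ be obtained by this base change.
The group $Y+Y'$ acts freely on $\hX$. Locally $\nu^*\theta$ is an invariant function times
a function $h$, and the divisor $\hT=\{h=0\}$ contains no orbit. So $\hT$ is the strict
transform of $\Theta$, and $u=2\p_x\p_t\ln h+C$.

Let $\Sigma_V$ and $\Sigma_U$ be the unions of the orbits of $Y$ and of $Y'$ contained in
$\hT$. They are proper closed subsets of the irreducible divisor $\hT$, so they have
codimension at least $2$ in $\hX$. A common component would be stable under $Y+Y'$, which
is impossible. Hence
\begin{equation}\label{codim}
\operatorname{codim}\Sigma\ge3,\qquad \Sigma:=\Sigma_U\cap\Sigma_V .
\end{equation}

Near a point outside $\Sigma_V$ we integrate as follows. Take coordinates $(t,w)$ and a
circle $|t|=r$ that misses $\hT$ for all small $w$. Let $F$ be holomorphic off $\hT$, with
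zero residue in $t$ at general points of $\hT$. The periods of $F\,dt$ vanish for general
$w$, hence for all $w$. So $\int_r^tF\,dt$ is single-valued and holomorphic off $\hT$. If
$h^2F$ is holomorphic, then $h\int_r^tF\,dt$ is holomorphic outside $\{h=h_t=0\}$, hence
everywhere. In the same way we can integrate in $x$ outside $\Sigma_U$.

\medskip\noindent\textbf{Solutions on tubes.}
A \emph{tube} is the preimage $N\times Y$ of a small polydisc
$N\subset(\hX\setminus\Sigma_V)/Y$. To absorb the periods of the integrals on a tube we
adjoin variables. Choose antilinear forms $l_1,\dots,l_d$ on $\CC^g$ that restrict to a
basis of the antilinear forms on $T_0Y$. Consider the functions of $(z,y_0,\dots,y_d)$
that are holomorphic in $z$, polynomial in $y$, and invariant under
\[
z\mapsto z+\lambda,\qquad y_0\mapsto y_0,\qquad y_i\mapsto y_i+l_i(\lambda)\quad(i\ge1),
\qquad\lambda\in\Lambda .
\]
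They form a sheaf of $\cO_X$-algebras. Let $\cA$ be its pull-back to $\hX$. On $\cA$ we
let $\p_x=\p_U$, $\p_t=\p_V+\p/\p y_0$ and $\delta_i=\p/\p y_i$. These derivations
commute. With cochains of bounded degree in $y$, we have
\begin{equation}\label{coh}
H^0(N\times Y,\cA)=\cO(N)[y_0],\qquad H^1(N\times Y,\cA)=0 .
\end{equation}
This is the known cohomology of the universal vector extension of $Y$ (see \cite{Br}). To
check it, filter by the degree in $y_1,\dots,y_d$ and use
$H^i(N\times Y,\cO)=\cO(N)\otimes\bigwedge^i\langle dl_1,\dots,dl_d\rangle$. The first
page of the spectral sequence is the polynomial de Rham complex in $y_1,\dots,y_d$ over
$\cO(N)[y_0]$, which is exact in positive degrees.

\begin{lem}
On every tube, (\ref{rec}) has a solution with $\xi_s\in H^0(N\times Y,\cA(\hT))$.
\end{lem}

\begin{proof}
Let $\xi_0,\dots,\xi_n$ be given. By (\ref{R}) with $h$ in place of $\theta$, the function
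$h^2H\xi_n$ is holomorphic. By Lemma \ref{res}, $-H\xi_n$ has local primitives in
$\cA(\hT)$. Their differences are killed by $\p_t$, so they have no poles. As $H^1=0$,
there is a global section $\xi$ with the same polar part. Then $\p_t\xi+H\xi_n$ lies in
$\cO(N)[y_0]$. Since $\p_t$ is surjective on this space, we can correct $\xi$ to a
solution $\xi_{n+1}$.
\end{proof}

Put $\Phi=\sum\xi_s\p_x^{-s}$. Then (\ref{rec}) reads $\Phi_t=-\p_x^{-1}\circ u\,\Phi$. If
a pseudo-differential operator $\Psi$ over $\cA$, with poles only on $\hT$, satisfies the
same equation, then $(\Phi^{-1}\Psi)_t=0$. So the coefficients of $\Phi^{-1}\Psi$ have no
poles, and by (\ref{coh}) they lie in $\cO(N)$. In particular,
\begin{equation}\label{M}
\delta_i\Phi=\Phi M_i,\qquad \Phi'=\Phi T ,
\end{equation}
where $\Phi'$ is any other solution given by the lemma, and $M_i$ and $T=1+O(\p_x^{-1})$
have coefficients in $\cO(N)$. Conversely, every such $T$ gives a solution $\Phi T$. This
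change replaces $M_i$ by $T^{-1}M_iT$, and it acts on $(\xi_0,\xi_1,\dots)$ by a
unitriangular matrix over $\cO(N)$. The $M_i$ commute, because the $\delta_i$ do.

\begin{lem}\label{laplace}
Some $M_i$ is nonzero.
\end{lem}

\begin{proof}
Suppose that all $M_i$ vanish on one tube, and hence on all tubes. Then the $\xi_s$ do not
depend on $y$. Their restrictions to an orbit of $Y$ lie in a space of fixed finite
dimension. So the Wronskians $w_m=\det(\p_t^i\xi_s)_{0\le i,s\le m}$ vanish for large $m$.
They do not depend on the choice of $\Phi$, and $w_1=-u$. Fix $m\ge1$ with $w=w_m\ne0$ and
$w_{m+1}=0$.

The function $u\xi_s=-\p_t(\xi_{s+1}+\p_x\xi_s)$ has no residue in $t$. So on the $t$-line
through a general point of $\Theta$, no linear combination of the $\xi_s$ has a simple
zero at that point. The span of $\xi_0,\dots,\xi_m$ therefore has a basis whose orders are
at least $-1,0,2,3,\dots,m$. Thus $w$ has at most a double pole. By Hartogs' theorem,
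$\theta^2w$ is a holomorphic section of $\cO(2\Theta)$ on $X$.

Let $\mathcal L=\p_t^m-(\ln w)_t\,\p_t^{m-1}+\cdots$ be the operator that kills
$\p_t\xi_s$ for $s\le m$. It also kills $\p_t\xi_{m+1}$. Differentiating
$\mathcal L\p_t\xi_s=0$ in $x$ and using (\ref{rec}), we see that
$\mathcal L_x\p_t-\mathcal L\circ u$ kills $\xi_0,\dots,\xi_m$. Its order is at most $m$,
so it is zero. The coefficient of $\p_t^m$ gives $(\ln w)_{xt}=-u$, that is,
\[
\p_x\p_t\ln(\theta^2w)=-C .
\]
The left side would have a double pole along any component of the divisor of $\theta^2w$
that is tangent to neither $U$ nor $V$. So this divisor is $D'+D''$, with $D'$ and $D''$
effective, $D'$ invariant along $V$, and $D''$ invariant along $U$.

The classes of $D'$ and $D''$ correspond, through the principal polarization, to
self-adjoint endomorphisms $\alpha',\alpha''\ge0$ of $X$. They satisfy
$\alpha'+\alpha''=2$ and $\alpha'V=\alpha''U=0$. So $\iota=\alpha'-1$ satisfies
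$\iota U=U$ and $\iota V=-V$, and its eigenvalues lie in $[-1,1]$. The product of its
nonzero eigenvalues on $\Lambda$ is an integer, so each of them is $\pm1$. Thus $\iota^2$
is a nonzero self-adjoint idempotent. Since $X$ is indecomposable, $\iota^2=1$. Then the
pair $U,V$ is split, a contradiction.
\end{proof}

\begin{lem}\label{norm}
The operators $\Phi$ on the tubes can be chosen so that $\p_x$ kills the coefficients of
all the $M_i$ and of the transition operators $T$ on the overlaps.
\end{lem}

\begin{proof}
If $U$ is tangent to $Y$, then $\p_x$ kills $\cO(N)$ and there is nothing to prove.
Otherwise we may take $\p_x$ to be a coordinate vector field on $N$. Let
$M=M_i=\mu_0\p_x^{-j}+\mu_1\p_x^{-j-1}+\cdots$ with $\mu_0\ne0$. Conjugation by $T$ does
not change $\mu_0$ and $\mu_1$. So they are holomorphic on $\hX\setminus\Sigma_V$, and
hence constant. For $f\in\cO(N)$ we then have
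\[
[M,f\p_x^{-m}]=-j\mu_0f_x\,\p_x^{-j-m-1}+\text{lower terms},\qquad j\ge1 .
\]
Successive conjugations by $1+f\p_x^{-m}$, $m=1,2,\dots$, therefore reduce $M$ to
$\mu_0\p_x^{-j}+\mu_1\p_x^{-j-1}$ on every tube. All the $M_i$ and all transition
operators now commute with this operator. The displayed formula, applied to the highest
coefficient not killed by $\p_x$, shows that they have no such coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
By Lemma \ref{norm}, relations (\ref{M}) become $\delta_i\phi=M_i(k)\phi$ and
$\phi'=T(k)\phi$, with scalar series killed by $\p_x$ and $\p_t$. Locally, then,
$\phi=\phi^0\exp\sum_i M_i(k)y_i$ with $\phi^0=\phi|_{y=0}$. So $\phi_x/\phi$ and
$\phi_t/\phi$ depend neither on $y$ nor on the tube. Their coefficients are meromorphic on
$\hX\setminus\Sigma_V$ and holomorphic off $\hT$.

Near each point of $\hX\setminus\Sigma$ there is a series $\varphi=1+O(k^{-1})$ such that
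$h\varphi$ is holomorphic and $\varphi_x/\varphi=\phi_x/\phi$. Outside $\Sigma_V$ take
$\varphi=\phi^0$. Outside $\Sigma_U$ take $\varphi=\exp\int_r^x(\phi_x/\phi)\,dx$. This is
allowed, since at general points of $\hT$ the integrand is $\p_x\ln\phi^0$ and has no
residue. Off $\Sigma_V$ the ratio $\varphi/\phi^0$ is independent of $x$, hence
holomorphic. So $h\varphi$ is holomorphic off $\Sigma_V$, and by Hartogs' theorem also on
$\Sigma_V$. For the same reason, two choices of $\varphi$ differ by a holomorphic factor.

Suppose that for some polynomial $A$ in $k^{-1}$ without constant term we have, locally on
$\hX\setminus\Sigma$,
\[
\varphi=\rho\,\theta_A/\theta+\eta\,k^{-n}+O(k^{-n-1}),
\qquad \rho=1+O(k^{-1})\ \text{holomorphic}.
\]
For $n=1$ this holds with $A=0$. On overlaps the functions $\eta$ differ by holomorphic
functions, so they define a section of $\cO(\nu^*\Theta)/\cO$ over $\hX\setminus\Sigma$.
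Since $h^0(X,\cO(\Theta))=1$, the space of such sections embeds in
$H^1(\hX\setminus\Sigma,\cO)$. By Scheja's theorem \cite{Sch}, removing an analytic set of
codimension at least $3$ from a manifold does not change $H^1(\cO)$. By (\ref{codim}), our
space thus has dimension at most $h^1(\hX,\cO)=g$. So it consists of the polar parts of
the functions $\p_W\ln\theta$, $W\in\CC^g$. Adding a suitable $Wk^{-n}$ to $A$ and a
holomorphic multiple of $k^{-n}$ to $\rho$, we pass from $n$ to $n+1$.

In the limit $\varphi=\rho\,\theta_A/\theta$. The coefficients of
\[
p_0=\phi_x/\phi-\p_x\ln(\theta_A/\theta),\qquad E=\phi_t/\phi-\p_t\ln(\theta_A/\theta)
\]
are therefore holomorphic on $\hX\setminus\Sigma_V$, hence constant. Now
$H(e^{kx}\phi)=0$ is equation (\ref{bil}) for $(A,\,k+p_0,\,E)$.
\end{proof}

\section{The spectral curve}

By Lemma \ref{inf}, the local ring of $\cB$ at $P_+$ is a quotient of $\CC\{q\}$. By
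Proposition \ref{formal}, $q$ is not nilpotent in it. So $\cB$ is a smooth curve at $P_+$.
In particular, $(C)$ implies $(A)$.

Let $\tG$ be the normalization of the component of $\cB$ through $P_+$. It is a compact
Riemann surface with an involution $\sigma$ and a map $A:\tG\to X$ such that
$A\circ\sigma=-A$.

For a point $(A,p,E)\in G$, write the logarithmic derivatives of $\psi$ as
\[
a=p+\p_x\ln(\theta_A/\theta),\qquad b=E+\p_t\ln(\theta_A/\theta).
\]
Since $2a_t=u(z+A)-u(z)$, equation (\ref{sh}) takes the form
\begin{equation}\label{ab}
-2ab=u(z)+u(z+A).
\end{equation}
For $P_1,P_2\in\tG$, let the subscripts $1$, $2$, $12$ refer to $P_1$, $P_2$ and their sum
in $G$. For example, $\theta_{12}=\theta(z+A_1+A_2)$. Note that $a_1(z+A_2)=a_{12}-a_2$,
and likewise for $b$.

\begin{lem}\label{fay}
The expression
\begin{equation}\label{c}
c(P_1,P_2)=\frac{\theta_1\theta_2\,(a_1-a_2)}{\theta\,\theta_{12}\,a_{12}}
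\end{equation}
does not depend on $z$. Its divisor on $\tG\times\tG$ is $\Delta-\Delta_\sigma$, where
$\Delta$ is the diagonal and $\Delta_\sigma$ is the graph of $\sigma$.
\end{lem}

A change of the lifts of $A_1,A_2$ to $\CC^g$ multiplies $c$ by a nowhere vanishing
factor, so this divisor is well defined.

\begin{proof}
Use (\ref{ab}) to sum $u$ over the vertices $z$, $z+A_1$, $z+A_2$, $z+A_1+A_2$ of a
parallelogram. The two pairs of opposite sides give
\[
a_1b_1+(a_{12}-a_2)(b_{12}-b_2)=a_2b_2+(a_{12}-a_1)(b_{12}-b_1),
\]
that is, $(a_1-a_2)b_{12}=-(b_1-b_2)a_{12}$. Hence also
\[
c=-\frac{\theta_1\theta_2\,(b_1-b_2)}{\theta\,\theta_{12}\,b_{12}} .
\]
Both numerators and both denominators are entire in $z$, and $c$ is $\Lambda$-periodic. So
$c$ is constant in $z$ whenever the divisors of the two denominators have no common
component. Divide the first denominator by $p_1$ and let $P_1\to P_+$. The denominators
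tend to $\theta\theta_2$ and $\theta\theta_2b_2$, which have no common component if
$A_2\notin\Lambda$. By semicontinuity of the dimension of the intersection, $c$ is
constant in $z$ for an open set of pairs $(P_1,P_2)$. By analytic continuation this holds
for all pairs.

The map $P\mapsto(A,p)\bmod\Lambda$ has $p=\infty$ only at $P_+$, and it is an immersion
there. So each point near $P_+$ is alone in its fibre. Fix a general $P_2$ near $P_+$, and
note that $c(P_+,P_2)=1$. For $P_1\ne P_+$ the numerator and the denominator of (\ref{c})
are holomorphic in $P_1$. The numerator vanishes for all $z$ only if
$(A_1,p_1)\equiv(A_2,p_2)$, that is, if $P_1=P_2$. This zero is simple, because
$da_1=dp_1+\p_x\p_{dA_1}\ln\theta_1\not\equiv0$. In the same way the denominator vanishes
for all $z$ only at $P_1=\sigma P_2$, and to first order. So
$\operatorname{div}c-\Delta+\Delta_\sigma$ consists of curves $\tG\times\{\mathrm{pt}\}$.
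Since $c$ is skew-symmetric, this divisor is zero.
\end{proof}

For general $z$, let $D_z$ be the zero divisor of $\theta(z+A(P))$ on $\tG$. We shall use
the single-valued skew-symmetric function
\begin{equation}\label{Kf}
K(P_1,P_2)=\frac{a_1-a_2}{a_{12}}=c\,\frac{\theta\,\theta_{12}}{\theta_1\theta_2}.
\end{equation}
As a function of $P_1$ it has the divisor
\begin{equation}\label{div}
P_2-\sigma P_2+D_{z+A_2}-D_z .
\end{equation}
Define homomorphisms $\gamma:J(\tG)\to X$ and $\beta:X\to J(\tG)$ by
$\gamma[P-P_+]=A(P)$ and $\beta(w)=[D_z-D_{z+w}]$. As for any curve mapped to a ppav, they
are adjoint with respect to the principal polarizations \cite[Chapter 11]{BL}.

\begin{lem}\label{two}
We have $\beta\gamma=1-\sigma$, $\ \gamma\beta=2$, and $P_-\in\tG$.
\end{lem}

\begin{proof}
The first equality says that the divisor (\ref{div}) is principal. Put
$\iota=\gamma\beta-1$. From $\gamma\sigma=-\gamma$ we get $\gamma\beta\gamma=2\gamma$. So
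$\iota$ is a self-adjoint involution, and it preserves the polarization. It fixes the
curve $A(\tG)$ pointwise. By Lemma \ref{inf}, $\iota U=U$, and also $\iota V=V$ if
$P_-\in\tG$.

If $P_-\notin\tG$, then $E$ is finite on $\tG$. So $e^{Et}\theta(z+Vt+A)/\theta(z+A)$ is a
meromorphic function on $\tG$, with divisor $D_{z+Vt}-D_z$. Then $\beta(Vt)=0$ for all
$t$, and $\iota V=-V$. In both cases $U$ and $V$ are eigenvectors of $\iota$. The pair is
not split, so $\iota=1$ and $P_-\in\tG$.
\end{proof}

\begin{lem}\label{twin}
For each fixed point $Q$ of $\sigma$ there is a fixed point $Q'\ne Q$ with $A(Q')=A(Q)$ in
$X$.
\end{lem}

\begin{proof}
We know that $A(P_+)=A(P_-)=0$. Any other fixed point $Q$ satisfies $2Q=0$ in $G$. Put
$\lambda=2A(Q)\in\Lambda$ and
\[
\chi_Q(z)=e^{-\ell_\lambda(z)/2}\,\theta(z+\lambda/2)/\theta(z),
\qquad\text{so that}\quad\p_x\ln\chi_Q=a_Q .
\]
Under $\Lambda$ the function $\chi_Q$ is multiplied by a sign character, which determines
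$A(Q)\in X$. Functions with distinct characters are linearly independent. So it suffices
to find a \emph{constant} linear combination $\chi$ of the $\chi_Q$ in which every
coefficient is nonzero. Below, $P_1,P_2,\dots$ are near $P_+$, and the lifts $A_i$ are
near $0$.

\emph{Step 1: a linear relation.} By (\ref{Kf}), $K(P_1,Q)$ and $\chi_Q(z+A_1)/\chi_Q(z)$
differ by a factor independent of $z$. Since $2Q=0$, the shift $z\mapsto z+\lambda/2$
replaces both by their inverses. So the factor is $\pm1$, and letting $P_1\to P_+$ gives
\begin{equation}\label{KQ}
K(P_1,Q)=\chi_Q(z+A_1)/\chi_Q(z).
\end{equation}
The left side is $(a_1-a_Q)/(a_1+a_Q(z+A_1))$. Clearing denominators, we get
\[
\p_x(\chi_1+\chi)=a_1(\chi-\chi_1),\qquad\chi_1=\chi(z+A_1),
\]
for $\chi=\chi_Q$, and hence for every linear combination $\chi$ of the $\chi_Q$. Add this
equation to its shift by $A_2$. The left side becomes
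$\p_x(\chi+\chi_1+\chi_2+\chi_{12})$, which is symmetric in the indices $1,2$. So the
right side is symmetric too, and this means that
\begin{equation}\label{mout}
(a_1-a_2)(\chi-\chi_{12})=a_{12}(\chi_1-\chi_2).
\end{equation}

\emph{Step 2: the coefficients.} Fix a general $z$. Let $\omega(P)$ be the differential of
$1/K$ with respect to the first variable, at the point $(P,\sigma P)$. By Lemma
\ref{fay}, $1/c$ has a simple zero along $\Delta_\sigma$. In an odd coordinate $\zeta$ at
a fixed point, $1/c$ is a unit times $(\zeta_1+\zeta_2)/(\zeta_1-\zeta_2)$. So by
(\ref{Kf}) the differential $\omega$ has zeros at $D_z+\sigma D_z$, and its poles are the
fixed points $Q$. These poles are simple, with residues $r_Q\ne0$.

By (\ref{div}), the only other pole of $K(\,\cdot\,,P_1)\,\omega$ is $\sigma P_1$. The
residue there is $1$, by the definition of $\omega$. Hence $\sum_Qr_QK(Q,P_1)=-1$. Now
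$K(P_\pm,P_1)=\pm1$, so by (\ref{KQ}) the function
\[
\chi=\sum_{Q\ne P_\pm}\frac{r_Q}{\chi_Q(z)}\,\chi_Q
\]
is constant on the curve germ $z+A(P_1)$.

\emph{Step 3: $\chi$ is constant.} Apply (\ref{mout}) at the point $z+A_3+\dots+A_m$. At
this point $a_1\ne a_2$ for general $P_1,P_2$, since $a$ has a pole at $P_+$. By induction
on $m$ we get $\chi(z+A_1+\dots+A_m)=\chi(z)$. By Lemma \ref{two}, $\gamma$ is surjective,
so for $m=g$ these sums fill a set with nonempty interior. Hence $\chi$ is constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Consider the map $\beta:\Lambda\to H_1(\tG,\ZZ)$ on lattices. It is adjoint to $\gamma$,
and $\gamma\beta=2$. So it embeds $\Lambda$ and carries the polarization of $X$ to half
the intersection form. In particular, all intersection numbers in $\beta\Lambda$ are even.

Let $\kappa$ be a path that is closed or joins two fixed points with the same image in
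$X$. Then $\lambda=\int_\kappa dA$ lies in $\Lambda$, and
$\gamma(\kappa-\sigma\kappa)=2\lambda$. Applying $\beta$ and using
$\beta\gamma=1-\sigma$, we get
\begin{equation}\label{lat}
\kappa-\sigma\kappa=\beta\lambda\in\beta\Lambda .
\end{equation}

Suppose that three fixed points $Q,Q',Q''$ have the same image. In $\tG/\sigma$ join $Q$
to $Q'$ and to $Q''$ by simple arcs that meet only at $Q$ and avoid the other branch
points. Their preimages are two closed curves crossing exactly once. By (\ref{lat}) both
classes lie in $\beta\Lambda$, a contradiction. By Lemma \ref{twin}, the fixed points
therefore fall into pairs with equal images, and $\{P_+,P_-\}$ is one of them. Glue each
of the other pairs to a node. The result is a curve $\Gamma$ of type
$\{\Gamma,\sigma,P_\pm,Q_k\}$.

By (\ref{lat}), the Prym lattice $L$ of $\Gamma$ is contained in $\beta\Lambda$. Conversely,
$2\beta\Lambda=\beta\gamma\beta\Lambda=(1-\sigma)\beta\Lambda\subset L$. Both lattices are
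unimodular for half the intersection form, so they are equal. Since $\beta$ is complex
linear, it identifies the ppav $X$ with the Prym variety of $\Gamma$.
\end{proof}

\end{document}
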